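\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Id}{\textup{Id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{On the classification of fibrations with flat fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to stable deformation, smooth nondegenerate fibrations of $\R^n$
by pairwise skew $p$-planes.
The invariants are a sign and, for $p\equiv3\pmod 4$, an integer degree.
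The degree takes on the order of $n^p$ values, and only $O(n)$ of them come from
the Hurwitz-Radon construction.
For every $p\geq2$ and all large $n$, the space of fibrations does not deformation retract
to the Hurwitz-Radon ones.
\end{abstract}

\maketitle

\section{Introduction}

Every fibration of $S^3$ by great circles can be deformed to a Hopf fibration.
Moreover, by a theorem of Gluck and Warner \cite{GW}, the Hopf fibrations are a deformation
retract of the space of all of them.
Harrison \cite{Har1} proved the affine counterpart of this theorem, for fibrations of $\R^3$
by pairwise skew lines; see also Salvai \cite{Sal}.

A $(p,n)$-\textit{fibration} is a fibration of $\R^n$ by affine $p$-planes, no two of which
contain parallel lines. Throughout the paper, $p\geq1$ and $q=n-p$.
Ovsienko and Tabachnikov \cite{OT} proved that a $(p,n)$-fibration exists if and only if
$p\leq\rho(q)-1$, where $\rho$ is the Hurwitz-Radon function.
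Equivalently, $q$ is a multiple of the least positive integer $\delta$ with $\rho(\delta)\geq p+1$.
Their examples are built from square identities; we call them \textit{Hurwitz-Radon fibrations}.
They play the role of the Hopf fibrations.

The classification problem was left open in \cite{OT}.
It was taken up by Harrison \cite{Har2}, who related smooth fibrations to nonsingular bilinear maps
and discussed the affine versions of two basic questions on great sphere fibrations
(\cite[Question 1.1 (b), (c)]{Har2}, see also \cite{GWY}, \cite{CGN}).
Can every fibration be deformed to a standard one?
Do the standard fibrations form a deformation retract?
We show that both answers are negative in general, and we find all the obstructions to deformation
that survive stabilization.

We work with the space $\cF(p,n)$ of smooth \textit{nondegenerate} (that is, infinitesimally skew)
fibrations that have $\R^p\times\{0\}$ as a fiber.
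Adding a Hurwitz-Radon summand raises $n$ by $\delta$, and we let $\cF(p,\infty)$ be the
direct limit. Two fibrations are \textit{stably equivalent} if they lie in the same component
of $\cF(p,\infty)$.
The precise definitions, including those of the sign and the degree, are in the next section.

\begin{thm}
\label{Stable}
The space $\cF(p,\infty)$ is weakly homotopy equivalent to the space of based maps from $\RP^p$
to the stable orthogonal group $\mathrm O$.
Two fibrations in $\cF(p,n)$ are stably equivalent if and only if they have the same sign and,
when $p\equiv3\pmod4$, the same degree.
\end{thm}

The next theorem says which stable classes occur in a given dimension, up to a constant factor
in the range of the degree.

\begin{thm}
\label{Range}
Let $p\equiv3\pmod 4$ and let $q$ be a multiple of $\delta$.

(i) The degree $d$ of a fibration in $\cF(p,n)$ satisfies
$$
d\equiv q/\delta \pmod 2,\qquad |d|\leq q^p.
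$$

(ii) There is $c>0$, depending only on $p$, such that every integer $d\equiv q/\delta\pmod2$
with $|d|\leq c\,q^p$ is the degree of a fibration in $\cF(p,n)$, of either sign.
\end{thm}

A Hurwitz-Radon fibration has $|d|\leq q/\delta$.
Thus, for these $p$ and large $n$, almost all the classes are new.
They cannot be deformed to Hurwitz-Radon fibrations even through merely continuous fibrations.
An explicit example is a fibration
$$
\R^3\to\R^{15}\to\R^{12}
$$
of degree $5$, described in Section \ref{ExSec}.

For the other values of $p$ the degree is absent, but the second question still has a negative answer.

\begin{thm}
\label{Retract}
Let $p\geq2$ and let $q\geq8\delta$ be a multiple of $\delta$.
The inclusion of the Hurwitz-Radon fibrations in $\cF(p,n)$ is not an isomorphism in homology mod $2$.
In particular, they do not form a deformation retract.
\end{thm}

Let us indicate the sources of the methods.
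The proof of Theorem \ref{Stable} adapts the linearization of clutching functions by Atiyah and Bott
\cite{AB} from the circle to spheres.
The bound in Theorem \ref{Range} is a matrix version of the Petrovsky-Oleinik inequality \cite{PO}.
The use of the Euler-Jacobi formula, and the checkerboard example behind part (ii), follow
Khovanskii \cite{Kho}.

Two problems remain open.
We do not know whether stably equivalent fibrations can be joined without stabilization,
nor whether every continuous fibration can be deformed to a smooth nondegenerate one.

\section{Pencils of matrices and their invariants}

\subsection{Property P}

A \textit{pencil} of size $q$ is a linear map $x\mapsto A(x)$ from $\R^{p+1}$ to real
$(q\times q)$-matrices.
Following Adams, Lax and Phillips \cite{ALP}, it has \textit{property P} if $A(x)$ is invertible for
all $x\neq0$.
It is a \textit{Hurwitz pencil} if
\begin{equation}
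\label{Hur}
A(x)^tA(x)=|x|^2\,\Id.
\end{equation}
Denote the spaces of such pencils by $\cP(q)$ and $\cH(q)$.
Let $e_0,\ldots,e_p$ be the standard basis of $\R^{p+1}$.
A subscript $0$ will indicate the normalization $A(e_0)=\Id$, so that
\begin{equation}
\label{Split}
\cP(q)=\GL_q(\R)\times\cP_0(q),\qquad \cH(q)=\mathrm O(q)\times\cH_0(q).
\end{equation}

As shown in \cite{OT}, for $A\in\cP_0(q)$ the planes
$$
\{(\xi,\,A(1,\xi)\,y)\;:\;\xi\in\R^p\},\qquad y\in\R^q,
$$
form a $(p,n)$-fibration. We call it \textit{linear}.
The Hurwitz-Radon fibrations are those with $A\in\cH_0(q)$.

\subsection{Nondegenerate fibrations}

Suppose that $\R^p\times\{0\}$ is a fiber of a $(p,n)$-fibration.
The nearby fibers are graphs $\eta=y+B(y)\,\xi$, where $y\in\R^q$ is small and $B(0)=0$.
If the fibration is smooth, its \textit{linear part} is the pencil
$$
A(x_0,\xi)\,y=x_0\,y+B'(y)\,\xi,
$$
where $B'$ is the differential of $B$ at the origin.
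The fibration is \textit{nondegenerate} if this pencil has property P at every fiber, in any affine
coordinates that make the fiber equal to $\R^p\times\{0\}$; see \cite{Sal}, \cite{Har2}.
Linear fibrations are nondegenerate.
We regard a fibration as a field of $p$-planes on $\R^n$, and give $\cF(p,n)$ the topology of
$C^\infty$ convergence on compact sets.

\begin{lem}
\label{Zoom}
Passing to the linear part is a deformation retraction of $\cF(p,n)$ onto $\cP_0(q)$.
\end{lem}

\begin{proof}
Apply the linear maps $(\xi,\eta)\mapsto(\xi,\eta/t)$, $0<t\leq1$.
They preserve $\cF(p,n)$ and fix every linear fibration.
Near $\R^p\times\{0\}$, the plane at $(\xi,\eta)$ is the graph of a linear map $\phi(\xi,\eta)$,
with $\phi(\xi,0)=0$.
After rescaling it is the graph of $\phi(\xi,t\eta)/t$.
As $t\to0$, this tends to $\partial_\eta\phi(\xi,0)\,\eta$, with all derivatives on compact sets,
and the extended homotopy is jointly continuous in $t$ and in the fibration.
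Differentiating the identity $\phi(\xi,y+B(y)\xi)=B(y)$ at $y=0$ gives
$$
\partial_\eta\phi(\xi,0)\,A(1,\xi)\,y=B'(y).
$$
Hence the limit is the linear fibration defined by $A$.
\end{proof}

\subsection{Sign, degree and stabilization}

Let $A\in\cP_0(q)$. The matrix $A(e_1)$ has no real eigenvalues.
The space of such matrices deformation retracts to the orthogonal complex structures,
see \cite{McK}, \cite{CGN}.
The \textit{sign} of $A$ is $+1$ or $-1$ according to the orientation of $\R^q$ given by
the resulting complex structure.

Fix $\gamma\in\cH_0(\delta)$ of sign $+1$.
If $p\equiv3\pmod4$, then $\pi_p(\mathrm O)=\Z$, and the restriction of $\gamma$ to the unit sphere
is a generator \cite{ABS}.
The \textit{degree} of a map $f:S^p\to\GL_q(\R)$ is the integer defined by
$[f(e_0)^{-1}f]=\deg f\cdot[\gamma]$.
It is additive under products and direct sums, and $\deg\gamma^t=-1$.
A Hurwitz pencil is a sum of $q/\delta$ irreducible Clifford modules, each of degree $\pm1$.
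Therefore its degree is at most $q/\delta$ in absolute value.

The sign and the degree of a fibration are those of its linear part.
In view of Lemma \ref{Zoom}, we define $\cF(p,\infty)$ as the mapping telescope of the maps
$$
\cP_0(q)\to\cP_0(q+\delta),\qquad A\mapsto A\oplus\gamma.
$$

\section{Examples and corollaries}\label{ExSec}

\subsection{Lines}

For $p=1$, the space $\cP_0(q)$ consists of the matrices without real eigenvalues.
By Lemma \ref{Zoom}, the space $\cF(1,n)$ deformation retracts to the Hurwitz-Radon fibrations,
which form the manifold $\mathrm O(q)/\mathrm U(q/2)$.
Thus the assumption $p\geq2$ in Theorem \ref{Retract} is necessary.

\subsection{A fibration of $\R^{15}$ of degree five}

Let $p=3$, identify $\R^4$ with the quaternions, and let $e_0,\ldots,e_3$ be $1,i,j,k$.
Left multiplication by $x$ is a Hurwitz pencil; we count its degree as $+1$.
Consider two $12$-dimensional subspaces of $\bbH^4$:
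$$
W=\Big\{u:\sum\bar e_iu_i=0\Big\},\qquad W'=\Big\{u:\sum e_iu_i=0\Big\}.
$$
Let $A(x):W\to W'$ be left multiplication by $x$ followed by the orthogonal projection.
This is the symbol of the Rarita-Schwinger operator \cite{RS}.

\begin{prop}
\label{Five}
The pencil $A$ has property P and degree $5$.
\end{prop}

Hence $A(e_0)^{-1}A$ defines a $(3,15)$-fibration of degree $5$.
The Hurwitz-Radon fibrations of $\R^{15}$ by $3$-planes, including the central projection of the
Hopf fibration $S^{15}\to\mathbb{HP}^3$, have degrees $\pm1$ and $\pm3$.

\subsection{Continuous deformations}

The degree is defined by derivatives, but it does not depend on them in an essential way.

\begin{prop}
\label{Cont}
Let $p\equiv3\pmod4$. If two elements of $\cF(p,n)$ are joined by a path of continuous
$(p,n)$-fibrations, then their degrees agree up to sign.
\end{prop}

Here the intermediate fibrations need not contain $\R^p\times\{0\}$.
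By Theorem \ref{Range}, the number of path components of the space of all continuous
$(p,n)$-fibrations is therefore at least a positive constant times $n^p$, for all large admissible $n$.
Only $O(n)$ of them contain a Hurwitz-Radon fibration.

\section{Proofs}

\subsection{Linearization}

Let $\cC(q)$ be the space of continuous maps $f:S^p\to\GL_q(\R)$ that are odd: $f(-x)=-f(x)$.
It contains $\cP(q)$. Consider elements of $\cC(q)$ written in the form
\begin{equation}
\label{Form}
f(x)=L(x)+\sum_j h_j(x)\,w_jz_j^t,
\end{equation}
where $L$ is a pencil, $w_j,z_j$ are constant column vectors, and $h_j$ is a product of
$2k_j+1$ linear forms.
Call $K=\sum k_j$ the \textit{length} of this expression.

\begin{lem}
\label{Lin}
Let $\Gamma$ be a Hurwitz pencil, and let $f$ be given by an expression of length $K$.
Then $f\oplus\Gamma^{\oplus K}$ is homotopic, through odd maps to invertible matrices, to a pencil.
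If $L$ and the last factor of each $h_j$ depend continuously on a parameter, then so does the homotopy.
When all these last factors vanish, the homotopy consists of pencils.
\end{lem}

\begin{proof}
It suffices to lower the length by one at the cost of one summand $\Gamma$.
Take a term of positive length and write it as
$$
T(x)=\ell(x)\,\langle a,x\rangle\,h(x)\,wz^t,
$$
where $\ell$ is a linear form and $h$ is the product of the remaining factors, including the last one.
Let $e$ be a unit vector in the space on which $\Gamma$ acts.
By polarization of (\ref{Hur}), for $|x|=1$ one has
\begin{equation}
\label{Pol}
e^t\,\Gamma(x)^{-1}\,\Gamma(a)\,e=\langle a,x\rangle.
\end{equation}
Perform the following two homotopies, one after the other, with $0\leq s\leq1$:
$$
\begin{pmatrix}
f(x)&-s\,\ell(x)\,we^t\\[2pt]
0&\Gamma(x)
\end{pmatrix},
\qquad
\begin{pmatrix}
f(x)-s\,T(x)&-\ell(x)\,we^t\\[2pt]
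s\,h(x)\,\Gamma(a)\,ez^t&\Gamma(x)
\end{pmatrix}.
$$
The first matrix is triangular.
By (\ref{Pol}), the Schur complement of $\Gamma(x)$ in the second one is $f-sT+sT=f$.
Thus both are invertible, and both are odd in $x$.

At the end, the term $T$ has been replaced by the term $h(x)\,\Gamma(a)\,ez^t$ in the lower left corner.
This term again has the form required in (\ref{Form}), with two factors fewer.
All other new entries are linear.
The assertions about parameters are clear from the formulas.
\end{proof}

\subsection{Proof of Theorem \ref{Stable}}

We first show that the inclusion $\cP(q)\subset\cC(q)$ induces a weak equivalence of the telescopes.
Let $f_b$, $b\in D^k$, be a family in $\cC(q)$ which lies in $\cP(q)$ for $b\in\partial D^k$.
We must compress it into pencils, after stabilization, keeping the boundary in pencils.

Let $L_b$ be the $L^2(S^p)$-orthogonal projection of $f_b$ to the linear maps.
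The difference $f_b-L_b$ is odd in $x$ and vanishes for $b\in\partial D^k$.
By the Stone-Weierstrass theorem, it is uniformly approximated by finite sums
$$
\sum_j\lambda_j(b)\,m_j(x)\,w_jz_j^t,
$$
where the $m_j$ are monomials of odd degree and the $\lambda_j$ are continuous and vanish on
$\partial D^k$.
If the approximation is close enough, the straight-line homotopy stays in $\cC(q)$,
and it is constant on the boundary.
Absorb $\lambda_j$ in the last factor of $m_j$ and apply Lemma \ref{Lin} with $\Gamma=\gamma$.
This gives the required compression.

The splitting (\ref{Split}) also holds for $\cC(q)$ and is compatible with stabilization.
Hence $\cF(p,\infty)$ is weakly equivalent to the telescope of the spaces $\cC_0(q)$.
A quotient of two odd maps is even.
Therefore
$$
f\longmapsto(\gamma^{\oplus q/\delta})^{-1}f
$$
identifies $\cC_0(q)$ with the space of based maps $\RP^p\to\GL_q(\R)$,
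and turns the addition of $\gamma$ into the usual stabilization.
This proves the first assertion.

It follows that the stable classes are the elements of the group
$G_p=\widetilde{KO}{}^{-1}(\RP^p)$.
By Fujii's computation \cite{Fuj},
$$
G_p=\left\{\begin{array}{ll}
\Z\oplus\Z/2,\quad&p\equiv3\pmod4,\\
\Z/2,&\hbox{otherwise}.
\end{array}\right.
$$
The map sending a line in $\R^{p+1}$ to the reflection along it, multiplied by a fixed reflection,
has order at most two in $G_p$ and is essential on $\RP^1$.
So the torsion of $G_p$ is detected on $\RP^1$.

The restriction to $\RP^1$ of the class of $A$ is the loop $e^{-\theta J}e^{\theta J'}$,
$0\leq\theta\leq\pi$, where $J$ and $J'$ are the complex structures associated with
$\gamma^{\oplus q/\delta}$ and $A$.
This loop is contractible if and only if $J$ and $J'$ define the same orientation.
Thus the sign is a complete invariant if $p\not\equiv3\pmod4$.

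Let $p\equiv3\pmod4$.
The pull-back of the class of $A$ to $S^p$ is $\deg A-q/\delta\in\pi_p(\mathrm O)$.
An element of $G_p$ that is trivial on $\RP^1$ is trivial on $\RP^{p-1}$, by the previous case.
Hence it factors through the collapse $\RP^p\to S^p$.
The composition $S^p\to\RP^p\to S^p$ has degree $2$.
Consequently, on the classes trivial on $\RP^1$, the pull-back is injective and takes even values.
It vanishes on the torsion.
This shows that the sign and the degree form a complete invariant,
and also proves the congruence in Theorem \ref{Range}.

\subsection{Proof of Theorem \ref{Range}, part (i)}

It remains to bound the degree of $A\in\cP(q)$.
Write $p+1=2m$ and $l=q-m+1$.
Let $E$ be the complex vector bundle on $S^{2m}$ with clutching function $A$.
The Chern number $c_m(E)$ is, up to sign, the Pontryagin number of the corresponding real bundle.
It is a non-zero homomorphism $\pi_p(\mathrm O)\to\Z$, so that $|\deg A|\leq|c_m(E)|$.
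We will prove that
\begin{equation}
\label{Bound}
|c_m(E)|\leq\sum_{j=0}^{l-1}\binom{j+m-1}{m-1}^2.
\end{equation}
The right-hand side is at most $q\cdot q^{2m-2}=q^p$.

\medskip
\textit{Step 1: the Chern number as a count of real points.}
Let $\Phi(x)$ be a $(q\times l)$-matrix whose entries are complex polynomials of degree at most one
in $x\in\C^{2m}$, and let $\bar\Phi$ be the matrix with conjugate coefficients.
After homogenization with a new variable $t$, the $2q$ equations
\begin{equation}
\label{Sys}
\Phi(x)\,y=0,\qquad\bar\Phi(x)\,y'=0
\end{equation}
define a subscheme $\Omega$ of the $2q$-dimensional manifold
$X=\CP^{2m}\times\CP^{l-1}\times\CP^{l-1}$.

We choose $\Phi$ with linear part close to the first $l$ columns of $A(x)$, and generic in the
following sense.
The scheme $\Omega$ is finite, reduced and contained in the chart $t=y_1=y'_1=1$.
Furthermore, each of $\Phi$ and $\bar\Phi$ drops rank in codimension $m$ in $\CP^{2m}$,
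and never by more than one.
For a generic pair of independent matrices this follows from Bertini's theorem,
since a drop by two has codimension $2m+2$.
The pairs $(\Phi,\bar\Phi)$ are a real form of the space of all pairs, so such a choice is possible.

The columns of $\Phi$ give $l$ sections of $E$ over a large ball in $\R^{2m}$.
On the boundary they are close to the first columns of the clutching function, so they extend to
independent sections over the rest of $S^{2m}$.
Since $l=q-m+1$, the number $c_m(E)$ is, up to sign, the algebraic number of solutions
$(x,y)\in\R^{2m}\times\CP^{l-1}$ of $\Phi(x)\,y=0$.

In the chart, put $y=u+iv$ and $y'=u-iv$.
Then (\ref{Sys}) is equivalent to a system of $2q$ real polynomial equations in $(x,u,v)$.
Let $J$ be its Jacobian.
Complex conjugation $P\mapsto\bar P$ sends $(x,y,y')$ to $(\bar x,\bar y',\bar y)$, and
$$
\pm\,c_m(E)=\sum_{P\in\Omega,\;P=\bar P}\operatorname{sign}J(P).
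$$

\medskip
\textit{Step 2: a Hermitian form.}
On the space of complex functions on $\Omega$, define
$$
\langle\varphi,\psi\rangle=\sum_{P\in\Omega}\frac{\varphi(P)\,\overline{\psi(\bar P)}}{J(P)}.
$$
This form is Hermitian and nondegenerate.
A pair of conjugate points contributes a hyperbolic plane, so the signature is $\pm c_m(E)$.

The canonical bundle of $X$, twisted by the $2q$ divisors (\ref{Sys}), has multidegree
$(2q-2m-1,\,m-1,\,m-1)$.
By the global residue theorem \cite[Chapter 5]{GH}, one has $\sum_\Omega g/J=0$ for every polynomial
$g$ whose degrees in $x,y,y'$ do not exceed these three numbers.

Let $U$ be the space of restrictions to $\Omega$ of the polynomials in $x$ and $y$ of degree at most
$l-2$ in $x$ and at most $m-1$ in $y$.
For such $\psi$, the function $\overline{\psi(\bar P)}$ is a polynomial in $x$ and $y'$ with the same
bounds. Since $2(l-2)=2q-2m-2$, the space $U$ is isotropic. Therefore
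\begin{equation}
\label{Iso}
|c_m(E)|\leq|\Omega|-2\dim U.
\end{equation}

\medskip
\textit{Step 3: the dimension of $U$.}
Let $S=\C[t,x]$, a polynomial ring in $2m+1$ variables.
Let $R$ be its quotient by the maximal minors of $\bar\Phi$, and let $M$ be the part of degree $m-1$
in $y$ of $S[y]/(\Phi y)$, that is, the $(m-1)$-st symmetric power of the cokernel of $\Phi^t$.
We use the following standard facts \cite[Appendix A2.6]{Eis}.
Since the rank drops in the expected codimension $m$, both $R$ and $M$ have free resolutions of
length $m$: the Eagon-Northcott complex of $\bar\Phi$, and the dual of that of $\Phi$.
Their Hilbert series are
$$
\frac{h(T)}{(1-T)^{m+1}}
\quad\hbox{and}\quad
\frac{T^{l-1}h(1/T)}{(1-T)^{m+1}},
\qquad\hbox{where}\quad
h(T)=\sum_{j=0}^{l-1}\binom{j+m-1}{m-1}T^j.
$$

The tensor product of the two resolutions has length $2m$, and its homology is supported in
codimension $2m$. By the acyclicity lemma, it resolves $M\otimes_SR$.
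Hence $M\otimes_SR$ has depth one, and its Hilbert series is
$$
\frac{H(T)}{1-T},\qquad H(T)=T^{l-1}h(T)\,h(1/T)=\sum_{j=0}^{2l-2}H_jT^j.
$$
Since the ranks drop by at most one, $\Omega$ projects isomorphically to its image in $\CP^{2m}$,
and the sheaf of $M\otimes_SR$ is a line bundle on this reduced finite set.
Because the depth is positive, a homogeneous element of $M\otimes_SR$ that vanishes on $\Omega$ is zero.
Thus $U$ is isomorphic to the part of degree $l-2$, and
$$
|\Omega|=H(1),\qquad\dim U=H_0+\cdots+H_{l-2}.
$$
The polynomial $H$ is palindromic, so the right-hand side of (\ref{Iso}) equals $H_{l-1}$.
This coefficient is the sum of the squares of the coefficients of $h$, which proves (\ref{Bound}).

\subsection{Proof of Theorem \ref{Range}, part (ii)}

For an odd positive integer $k$, define $g=(g_0,\ldots,g_p)$ by
$$
g_0=\prod_{j=p}^{pk}\big(x_1+\cdots+x_p-(j+\tfrac12)\,x_0\big),
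\qquad
g_i=\prod_{j=1}^k(x_i-j\,x_0),\quad 1\leq i\leq p.
$$
Each component is a product of an odd number of linear forms, at most $pk$.
The common zeros of $g_1,\ldots,g_p$ in $\RP^p$ are the $k^p$ points $[1:u]$ with
$u\in\{1,\ldots,k\}^p$, and $g_0$ does not vanish at these points.
Hence $g/|g|$ is an odd self-map of $S^p$. It induces a self-map of $\RP^p$ of the same degree.

Put $\sigma=u_1+\cdots+u_p$.
At the point $(1,u)$, the Jacobian of $(g_1,\ldots,g_p)$ in $x_1,\ldots,x_p$ has sign
$(-1)^{pk-\sigma}$, and $g_0$ has sign $(-1)^{pk-\sigma+1}$.
Since $p$ is odd, the local degree is the product of these signs, and it does not depend on $u$.
Thus $g/|g|$ has degree $\pm k^p$. Replacing $g_0$ by $-g_0$ gives the other sign.

The map $\gamma\circ g=\sum g_i\,\gamma(e_i)$ belongs to $\cC(\delta)$ and has degree $\pm k^p$.
Splitting each $\gamma(e_i)$ into its $\delta$ columns, we write it in the form (\ref{Form})
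with length at most $(p+1)\,\delta\,pk/2$.
Apply Lemma \ref{Lin} with $\Gamma=\gamma\oplus\gamma^t$, which has size $2\delta$ and degree $0$.
We obtain pencils with property P, of degrees $k^p$ and $-k^p$, whose size is an odd multiple of
$\delta$ and is at most $C_1k$. Here and below the constants depend only on $p$.

Now let $d$ be any integer. Subtract from $|d|$ the largest possible $k^p$ with $k$ odd, and repeat.
Above a threshold depending on $p$, each step at least halves the remainder.
Hence $|d|=\sum k_j^p$ with $k_j$ odd and $\sum k_j\leq C_2|d|^{1/p}$.
The number of terms has the parity of $d$.
Taking direct sums, we obtain a pencil of degree $d$ and size $q'\leq C_3|d|^{1/p}$,
with $q'/\delta\equiv d\pmod2$.

If $|d|\leq C_3^{-p}q^p$ and $d\equiv q/\delta\pmod 2$, we add copies of $\Gamma$ to reach the size $q$,
and multiply by $A(e_0)^{-1}$.
Conjugation by a reflection of $\R^q$ changes the sign and preserves the degree.
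The theorem is proved.

\subsection{Proof of Theorem \ref{Retract}}

By Lemma \ref{Zoom} and (\ref{Split}), it suffices to show that $\cH(q)\subset\cP(q)$ is not an
isomorphism in homology mod $2$.
Write $x=(x',x'')\in\R^3\times\R^{p-2}$ and consider the linear involution
$$
(\tau A)(x',x'')=-A(x',-x'')^t.
$$
It preserves the semi-algebraic sets $\cP(q)$ and $\cH(q)$.
By Smith theory \cite[Chapter III]{Bre}, if the homology mod $2$ of the pair $(\cP(q),\cH(q))$ vanishes,
then so does that of the pair of fixed point sets.
So it is enough to find a component of $\cP(q)^\tau$ that does not meet $\cH(q)^\tau$.

A fixed pencil has the form $A(x)=K(x')+S(x'')$, with $K$ skew-symmetric and $S$ symmetric.
For $x'\in S^2$, the Hermitian matrix $iK(x')$ is invertible.
Let $\nu(A)$ be the Chern number of its positive eigenbundle over $S^2$.
This is a locally constant function on $\cP(q)^\tau$, additive under direct sums.

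Identify $\R^3$ with $\mathfrak{su}(2)$, and let $K_a$ be its irreducible complex representation of
dimension $2a$, viewed as a pencil of real skew-symmetric matrices of size $4a$.
The weights are $\pm1,\pm3,\ldots,\pm(2a-1)$, so $K_a(x')$ is invertible for $x'\neq0$.
The complexification consists of two copies of the representation, and the eigenline of weight $w$ has
Chern number $w$, up to an overall sign.
Thus the Chern number for $K_a$ is $\pm2a^2$.

If $A\in\cH(q)^\tau$, then $K(x')^2=-|x'|^2\,\Id$.
Such a Clifford module is a sum of four-dimensional ones, each isomorphic to $\pm K_1$. Hence
\begin{equation}
\label{Nu}
|\nu(A)|\leq q/2\qquad\hbox{for }A\in\cH(q)^\tau.
\end{equation}

The matrices $\gamma(e_j)$, $j\geq1$, are anticommuting orthogonal complex structures.
It follows that the Hurwitz pencil $\gamma'=\gamma(e_1)\gamma(e_2)\,\gamma$ is skew-symmetric at
$e_0,e_1,e_2$ and symmetric at the other basis vectors. So $\gamma'\in\cH(\delta)^\tau$.
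Let $S(x'')=\gamma'(0,x'')$, write $q=(4a+b)\,\delta$ with $a\geq2$ and $0\leq b\leq3$, and set
$$
A(x)=\big(K_a(x')\otimes\Id_\delta+\Id_{4a}\otimes S(x'')\big)\oplus\gamma'(x)^{\oplus b}.
$$
The first block is the sum of a skew-symmetric and a symmetric matrix that commute.
One of them is invertible when $x\neq0$, hence so is the sum.
Therefore $A\in\cP(q)^\tau$, and
$$
|\nu(A)|-\frac q2\;\geq\;2a^2\delta-\frac{b\delta}2-\frac{(4a+b)\,\delta}2
\;=\;(2a^2-2a-b)\,\delta\;>\;0.
$$
By (\ref{Nu}), the component of $A$ contains no Hurwitz pencil. This completes the proof.

\subsection{Proof of Proposition \ref{Five}}

The orthogonal complements of $W$ and $W'$ are the images of the isometric embeddings
$a\mapsto(e_ia/2)_i$ and $a\mapsto(\bar e_ia/2)_i$ of $\bbH$.
For $|x|=1$, left multiplication by $x$ on $\bbH^4$ is an orthogonal map
$W\oplus W^\perp\to W'\oplus W'^\perp$ with block matrix
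$$
N=\begin{pmatrix}A&F\\G&D\end{pmatrix},
\qquad
D\,a=\frac14\sum_i e_i\,x\,e_i\,a=-\frac12\,\bar x\,a.
$$
If $Au=0$, then $u=N^tv$ for some $v\in W'^\perp$.
The component of $u$ in $W^\perp$ is $D^tv$, and it vanishes. Hence $v=0$, and $A$ is invertible.

Since $N^{-1}=N^t$, the Schur complement $D-GA^{-1}F$ equals $(D^t)^{-1}=4D$.
Thus $N$ is homotopic to $A\oplus4D$.
As $\deg N=4$ and $\deg D=-1$, we get $\deg A=5$.

\subsection{Proof of Proposition \ref{Cont}}

Let $s\in[0,1]$ be the parameter of the path.
Applying a path of orthogonal transformations, we may assume that $\R^p\times\{0\}$ is a fiber for all $s$.
This changes the final fibration by an element of $\mathrm O(p)\times\mathrm O(q)$,
which affects its degree at most by a sign.

Write the nearby fibers as $\eta=y+B_s(y)\,\xi$.
For $x=(x_0,\xi)\in S^p$, consider the map
$$
y\longmapsto x_0\,y+B_s(y)\,\xi.
$$
It fixes the origin, and it is injective because the fibers are pairwise skew \cite[Lemma 4.1]{OT}.
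By invariance of domain, these maps form a continuous family of germs of homeomorphisms of $\R^q$.
They are the clutching functions of a microbundle over $S^{p+1}\times[0,1]$.

At $s=0$ and $s=1$, rescaling $y$ identifies this microbundle with the vector bundle whose clutching
function is the linear part of the fibration.
Rational Pontryagin classes are invariants of the underlying microbundle \cite{Nov}, \cite{KS}.
The Pontryagin number over $S^{p+1}$ is a fixed non-zero multiple of the degree, so the two degrees are equal.

\end{document}
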